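\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{.5em}{}
\titleformat{\section}[block]{\bfseries\large}{\thesection}{.5em}{}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
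\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\qvar}{qvar}

\begin{document}

\title{Exceptions to the generic properties\\ of finite nonassociative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bahturin and Olshanskii proved that almost every $m$-dimensional algebra over a field of order $q$ is simple and one-generated, and has neither nontrivial automorphisms nor proper subalgebras of dimension greater than one. We find the exact asymptotics of the number of exceptions to each of these properties. More generally, we count the algebras that need at least $k$ generators, for every $k$ from $2$ to $m$. We also show that the share of algebras without proper nonzero subalgebras tends to $\exp(-q/(q-1))$, which solves a problem of the same authors.
\end{abstract}
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Subject of the paper.}
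Let $\F$ be a finite field of order $q$. An \emph{algebra} is a vector space over $\F$ with a bilinear product, on which no identities are imposed. Let $\vp(m)$ be the number of isomorphism classes of $m$-dimensional algebras, and $\pi(\cP)$ the share of these classes that have a property $\cP$. The property is \emph{generic} if $\pi(\cP)\to1$ as $m\to\infty$.

Bahturin and Olshanskii \cite[Theorems 21--23]{BO} proved that a generic algebra has no nontrivial automorphisms, is simple, is generated by one element, and has no proper subalgebras of dimension greater than $1$. One-dimensional subalgebras remained beyond their estimates. Their Problem 10 asks whether the \emph{minimal} algebras, those with no proper nonzero subalgebras, have positive upper density.

We answer this question, and we replace each of their upper bounds by an asymptotic formula. In the table, the middle column gives the bound for $\pi(\cP)$ that results from the estimates stated in \cite[Section 6]{BO}. The last column gives the asymptotic value proved in Theorems \ref{tAut}--\ref{tGen}. The constant $\kappa_q$ is explicit, and $\ve$ is $2$ for $q=2$ and $1$ otherwise.

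\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|c|c}
Property $\cP$ & Earlier bound & Asymptotic value\\ \hline
has a nontrivial automorphism & $O(q^{-2m^2/5})$ & $\kappa_q\,q^{-3m^2+8m-5}$\\
is not simple & $O(mq^{-m^2+3m})$ & $\frac{1}{q-1}\,q^{-m^2+m+1}$\\
has a proper subalgebra, $\dim\ge2$ & $O(mq^{-2m})$ & $\frac{1}{(q-1)(q^2-1)}\,q^{-2m+7}$\\
is not one-generated & $O(mq^{-2m})$ & $\frac{\ve}{(q-1)(q^2-1)}\,q^{-2m^2+4m-1}$\\
is minimal & open & $\exp\bigl(-\frac q{q-1}\bigr)$
\end{tabular}
\end{center}

The last line is a case of a Poisson law for one-dimensional subalgebras. The fourth line is the case $k=2$ of a theorem on algebras that need at least $k$ generators, where $k$ may grow with $m$ at any rate. Almost all such algebras need $k$ generators for the same reason: they have a subspace $W$ of codimension $k$ such that every subspace containing $W$ is a subalgebra.

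For groupoids, the work of Murskii \cite{Mur} and Davies \cite{Dav} shows that a random finite groupoid is primal with limiting probability $1/e$. Corollary \ref{cMin} is a linear counterpart of this. Freese \cite{Fr} compared counting operation tables with counting isomorphism classes for universal algebras, and Verhulst \cite{Ver} counted linear algebras by Burnside's lemma. Poisson limits for the number of solutions of random polynomial systems were obtained by Fusco and Bach \cite{FB} and, for $q\to\infty$, by Jain \cite{Jain}.

\subsection{Random multiplication tables.}
Throughout, $m$ is sufficiently large in terms of $q$, and the constants in $O(\cdot)$ depend on $q$ only. Put $V=\F^m$ and $G=\GL(V)$. An algebra $A$ on $V$ is an element of $\cC=\Hom(V\ot V,V)=V^*\ot V^*\ot V$. The symbols $\PP$ and $\EE$ refer to the uniform distribution on $\cC$, and $\EE[\xi;\cP]$ is the expectation of $\xi$ times the indicator of $\cP$. The $G$-orbit of $A$ has $|G|/|\Aut A|$ elements, so
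\begin{equation}\label{eMass}
\vp(m)=\frac{q^{m^3}}{|G|}\,\EE|\Aut A|,\qquad
\pi(\cP)=\frac{\EE[\,|\Aut A|;\cP]}{\EE|\Aut A|}.
\end{equation}

We use two kinds of independence. First, the values of the product on linearly independent tensors of $V\ot V$ are independent uniform vectors. This remains true if each tensor is chosen, outside the span of the earlier ones, after the earlier values have been seen. Second, for $f\in V^*$ put $T_f(x,y)=f(xy)$. Linearly independent functionals $f$ give independent uniform bilinear forms $T_f$.

Lines and planes are subspaces of dimension $1$ and $2$, and $\la\cdot\ra$ denotes linear span. Since $\prod_{i\ge1}(1-q^{-i})>1/4$, the number $\gb m\ell$ of $\ell$-dimensional subspaces of $V$ is at most $4q^{\ell(m-\ell)}$. Each of them is a subalgebra with probability $q^{-\ell^2(m-\ell)}$. Hence
\begin{equation}\label{eSub}
\PP(A\text{ has a subalgebra of dimension }\ell)\le4q^{-\ell(\ell-1)(m-\ell)}.
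\end{equation}

\subsection{Linear operators.}
For a linear operator $g$, let $\nu(g)$ be the minimum of $\rank(g-\zeta)$ over all $\zeta$ in the algebraic closure of $\F$. This parameter is a standard tool in the theory of linear groups; see, for instance, \cite{LS}. We recall the properties that we need.

\begin{Lemma}\label{lOp}
\begin{enumerate}
\item[$\mathrm{(i)}$] If $h$ acts on an $n$-dimensional space, then $\nu(g\ot h)\ge n\,\nu(g)$.
\item[$\mathrm{(ii)}$] The number of $g\in G$ with $\nu(g)=\nu$ is $O(q^{2m\nu-\nu^2})$ for $\nu\le m/2$, and $O(q^{2m\nu})$ for all $\nu$. If $\nu(g)<m/2$, the minimum is attained at some $\zeta\in\F$.
\item[$\mathrm{(iii)}$] Given several operators on $V$ whose ranks have sum at most $r$, one can write $V=P\oplus Q$, where $\dim P\le2r$, all the images lie in $P$, and all the kernels contain $Q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Triangularize $h$ over the algebraic closure. Then $g\ot h-\zeta$ is block triangular with $n$ diagonal blocks $h_{ii}g-\zeta$. All operators to which we apply (i) are invertible, and we understand it with this convention. Thus $h_{ii}\ne0$, and each block has rank at least $\nu(g)$.

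(ii) There are at most $\gb m\nu q^{m\nu}\le4q^{2m\nu-\nu^2}$ matrices of rank $\nu$. This bounds the number of $g$ for which the minimum is attained in $\F$. If it is attained at $\zeta\notin\F$ and $\nu\le m/2$, then $\zeta$ and each of its conjugates have eigenspaces of dimension $m-\nu$. So $\nu=m/2$, and the minimal polynomial of $g$ is an irreducible quadratic. There are at most $q^2|G|/|\GL_{m/2}(q^2)|=O(q^{m^2/2})$ such $g$. For $\nu>m/2$, use $|G|\le q^{m^2}$.

(iii) Let $I$ be the sum of the images and $K$ the intersection of the kernels. Take a complement $Q$ of $I\cap K$ in $K$, and a complement $P\supset I$ of $Q$ in $V$.
\end{proof}

\section{Automorphisms}

\subsection{Only pseudoreflections matter.}
An element $g\in G$ is a \emph{pseudoreflection} if $\rank(g-1)=1$. The kernel of $g-1$ is its \emph{axis}, and the image is its \emph{centre}.

\begin{Lemma}\label{lRare}
Each of the following is at most $q^{-4m^2+O(m)}$:
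\begin{enumerate}
\item[$\mathrm{(i)}$] the expected number of automorphisms $g\ne1$ of $A$ that are not pseudoreflections;
\item[$\mathrm{(ii)}$] the probability that $\Aut A$ contains two pseudoreflections with different axes or different centres.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We have $\PP(g\in\Aut A)=q^{-c}$, where $c$ is the rank of $g-1$ on $\cC$. By Lemma \ref{lOp}(i), $c\ge m^2\nu(g)$. So, by Lemma \ref{lOp}(ii), the elements with $\nu(g)\ge4$ contribute $O(q^{-4m^2+8m})$.

There remain $q^{O(m)}$ elements, with $\nu(g)=\rank(g-\zeta)\le3$ for some $\zeta\in\F$. Apply Lemma \ref{lOp}(iii) to $g-\zeta$. If $\zeta\ne1$, then $g$ acts on $Q^*\ot Q^*\ot Q$ as $\zeta^{-1}$, so $c\ge(m-6)^3$. If $\zeta=1$, then $\nu(g)\ge2$, and the three summands of $\cC$ with exactly one factor $P$ or $P^*$ give $c\ge6(m-6)^2$.

(ii) There are $q^{O(m)}$ pairs $g,g'$ to consider. Apply Lemma \ref{lOp}(iii) to $g-1$ and $g'-1$. Let the common fixed spaces of $g,g'$ in $P$ and $P^*$ have codimensions $a$ and $b$. Both are positive, and at least one equals $2$. The same three summands show that the common fixed space in $\cC$ has codimension at least $(a+2b)(m-4)^2\ge4(m-4)^2$.
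\end{proof}

\subsection{The number of algebras with nontrivial automorphisms.}
Put
\[
\kappa_q=\frac1{(q-1)^2}+\frac2{q-1}\ \text{ for odd }q,\qquad
\kappa_q=\frac1{(q-1)^2}+\frac2q\ \text{ for even }q.
\]

\begin{Thm}\label{tAut}
The share of $m$-dimensional algebras that have a nontrivial automorphism is
\[
\pi(\Aut A\ne1)=\bigl(\kappa_q+O(q^{-m})\bigr)\,q^{-3m^2+8m-5}.
\]
Moreover, $\vp(m)=\bigl(1+O(q^{-3m^2+8m})\bigr)q^{m^3}/|G|$, and, uniformly in the property $\cP$,
\begin{equation}\label{eTransfer}
\pi(\cP)=\PP(\cP)+O(q^{-3m^2+8m}).
\end{equation}
\end{Thm}

\begin{proof}
By (\ref{eMass}), all three claims follow if we show that $\EE[\,|\Aut A|;\Aut A\ne1]$ equals the right-hand side of the first formula.

For a hyperplane $H$ and a line $L$, the pseudoreflections with axis $H$ and centre $L$ form, together with $1$, a group $G_{H,L}$. Put $\Gamma_{H,L}=G_{H,L}\cap\Aut A$. There are at most $q^{2m}$ pseudoreflections. So Lemma \ref{lRare} shows that the algebras whose automorphism group lies in no $G_{H,L}$ contribute at most $q^{-4m^2+O(m)}$, both to our expectation and to
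\begin{equation}\label{eHL}
\sum_{H,L}\EE[\,|\Gamma_{H,L}|;\Gamma_{H,L}\ne1].
\end{equation}
All other algebras contribute equally to the two. It remains to compute (\ref{eHL}). Put $b=q^{-3(m-1)^2-1}$.

\emph{Case} 1: $L\not\subset H$. The group consists of the matrices $\mathrm{diag}(\zeta,1,\dots,1)$. Such a matrix multiplies $3(m-1)^2+1$ structure constants by $\zeta^{\pm1}$, multiplies $m-1$ of them by $\zeta^{-2}$, and fixes the rest. So, for $\zeta\ne1$, it is an automorphism with probability $b$ if $\zeta=-1$, and $bq^{1-m}$ otherwise. The term of (\ref{eHL}) is $(2+O(q^{-m}))b$ for odd $q$, and $O(q^{-m})b$ for even $q$.

\emph{Case} 2: $L\subset H$. Now $G_{H,L}=\{g_t\mid t\in\F\}$ is a group of transvections. We have $V=P\oplus Q$, where the action on $Q$ is trivial, and both $P$ and $P^*$ are isomorphic to $\F[x]/(x^2)$, with $g_t$ acting as $1+tx$. A tensor product of $j$ such modules is the ring $R_j=\F[x_1,\dots,x_j]/(x_1^2,\dots,x_j^2)$, where $g_t$ acts as $\prod(1+tx_i)$. The coefficient of $x_1\cdots x_j$ in a product is a nondegenerate pairing on $R_j$. Hence the codimension of the common fixed space of several $g_t$ is the dimension of the ideal generated by the corresponding elements $g_t-1$.

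Let $t\ne0$. For $j=1,2$, the ideal $(g_t-1)$ has dimension $j$ and does not depend on $t$. For $j=3$ we have $g_t-1=t\sigma_1+t^2\sigma_2+t^3\sigma_3$, where the $\sigma_i$ are the elementary symmetric polynomials. The ideal is then spanned by $g_t-1$, $\sigma_3$ and the three elements $x_i\sigma_1$. For odd $q$, the $x_i\sigma_1$ are independent, so the ideal is $(\sigma_1,\sigma_2,\sigma_3)$, of dimension $5$. For even $q$, they span a plane not containing $\sigma_2$. In this case one value of $t$ gives dimension $4$, and any two values give $(\sigma_1,\sigma_2,\sigma_3)$, again of dimension $5$.

The summands of $\cC$ with $j=1,2$ contribute $3(m-2)^2+6(m-2)=3(m-1)^2-3$ to the codimension. So, for odd $q$, the group $\Gamma_{H,L}$ has order $q$ with probability $b/q$ and is trivial otherwise. The term of (\ref{eHL}) is then $b$. For even $q\ge4$, the group has order $q$ with probability $b/q$, has order $2$ with probability $(q-1)(b-b/q)$, and is trivial otherwise. The term is then $b\,(1+2(q-1)^2/q)$. This expression also gives the correct value $2b$ for $q=2$.

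Up to a factor $1+O(q^{-m})$, there are $q^{2m-1}/(q-1)$ pairs in Case 1 and $q^{2m-1}/(q-1)^2$ pairs in Case 2. Since $q^{2m-1}b=q^{-3m^2+8m-5}$, the theorem follows.
\end{proof}

\section{Ideals and subalgebras}

\subsection{Ideals, and subalgebras of dimension at least two.}
Here it is enough to count single subspaces and pairs of subspaces.

\begin{Thm}\label{tSub}
Up to a factor $1+O(q^{-m})$, the share of non-simple algebras of dimension $m$ is $q^{-m^2+m+1}/(q-1)$, and the share of algebras with a proper subalgebra of dimension at least $2$ is $q^{-2m+7}/((q-1)(q^2-1))$.
\end{Thm}

\begin{proof}
By (\ref{eTransfer}), we may work with $\PP$. A subspace $I$ of codimension $j$ is an ideal when $I\ot V+V\ot I$ is mapped into $I$, which has probability $q^{-j(m^2-j^2)}$. So the expected number of ideals of codimension $1$ is $\gb m1q^{1-m^2}$. For $2\le j\le m-1$, the expected number is at most $4q^{-j(m-j)(m+j-1)}\le q^{-2m^2+O(m)}$. Whether $\Ker f$ is an ideal depends only on $T_f$, so the events for two distinct hyperplanes are independent. The Bonferroni inequalities give the first claim.

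The expected number of two-dimensional subalgebras is $\gb m2q^{-4(m-2)}$, which has the stated asymptotics. By (\ref{eSub}), the dimensions from $3$ to $m-1$ contribute $O(mq^{-6m})$. Let $U,U'$ be distinct planes and $r=\dim(U+U')\in\{3,4\}$. If both are subalgebras, then the space $U\ot U+U'\ot U'$, of dimension $r+4$, is mapped into $U+U'$. This has probability $q^{-(r+4)(m-r)}$, and there are $O(q^{rm})$ such pairs. So pairs contribute $O(q^{-4m})$, and the second claim follows in the same way.
\end{proof}

By \cite[Theorem 24]{BO}, the variety $\var A$ and the quasi-variety $\qvar A$ generated by a generic algebra coincide. We can now say how often they do not.

\begin{Cor}
The quantity $q^{2m}\,\pi(\var A\ne\qvar A)$ stays between two positive constants for large $m$.
\end{Cor}

\begin{proof}
The proof of \cite[Theorem 24]{BO} shows that $\var A=\qvar A$ whenever $A$ is simple and has no proper subalgebras of dimension at least $2$. This gives the upper bound.

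Let $B$ have a basis $a,b$, with $a^2=b$ as the only nonzero product. Given that a plane is a subalgebra, it is isomorphic to $B$ with probability at least $q^{-8}$. By the above estimate for pairs, the algebras $A$ containing $B$ have share at least a positive constant times $q^{-2m}$. For such $A$, the variety $\var A$ contains the factor-algebra $C$ of the $m$th direct power of $B$ in which all copies of $b$ are identified. Every nonzero ideal of $C$ contains $b$, and $\dim C=m+1$. So $C$ embeds in no Cartesian power of $A$. Every algebra in the quasi-variety generated by a finite algebra $A$ does so embed \cite[\S11]{Mal}. Hence $C\notin\qvar A$.
\end{proof}

\subsection{One-dimensional subalgebras obey a Poisson law.}
Let $X$ be the number of subalgebras of $A$ isomorphic to $\F$, which is the number of nonzero idempotents. Let $Y$ be the number of lines with zero multiplication. Put $\lambda=q/(q-1)$.

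\begin{Thm}\label{tPois}
For a uniformly chosen isomorphism class of $m$-dimensional algebras, the distribution of $(X,Y)$ is within $O(q^{-m})$, in total variation, of that of two independent Poisson variables with means $1$ and $1/(q-1)$. The share of minimal algebras is
\[
\exp\Bigl(-\frac q{q-1}\Bigr)\left(1-\frac{q(q-2)(2q+3)}{6(q^2-1)}\,q^{-m}+O(q^{-2m})\right).
\]
\end{Thm}

\begin{proof}
By (\ref{eTransfer}) and Theorem \ref{tSub}, we may work with $\PP$ and replace minimality by the condition $X=Y=0$. Put $N=\gb m1$ and $p=q^{1-m}$, so that $Np=\lambda(1-q^{-m})\le2$. Mark each line that is a subalgebra by its isomorphism type. A line is marked with probability $p$, and its mark is then $\F$ with probability $1/\lambda$.

We compare this with the \emph{independent model}, in which the lines receive marks with the same probabilities, but independently. Le Cam's inequality \cite{LC} says that the binomial law with parameters $N,p$ is within $Np^2$ of the Poisson law with mean $Np$. So the first claim holds in the independent model.

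\emph{Step} 1: \emph{counting sets of lines.} For a set $T$ of lines, let $r$ be the dimension of their span. Let $r+e$ be the dimension of the span of the tensors $x\ot x$, $\la x\ra\in T$. Call $T$ \emph{free} if $|T|=r+e$. The marks on a free set have the same distribution in both models. In both models, all lines of an arbitrary $T$ are marked with probability at most $p^{r+e}$.

Choose $r$ lines of $T$ as coordinate axes of its span. For the other lines $\la x\ra$ of $T$, the off-diagonal parts $(x_ix_j)_{i\ne j}$ are nonzero and span an $e$-dimensional space. An off-diagonal part, known up to a scalar, determines the support of $x$. If the support has at least three elements, it determines $\la x\ra$. If the support has two elements, it leaves $q-1$ possibilities. So, once the axes and one of at most $q^{re}$ spaces of off-diagonal parts are chosen, the other lines lie in a fixed set of at most $q^e-1$ lines.

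Put $K=\lfloor m/16\rfloor$. Let $\Sigma(r,e)$ be the sum of $2^{|T|}p^{r+e}$ over the sets with $|T|\le K$ and with the given $r,e$. The preceding count gives
\[
\Sigma(r,e)\le\frac{4^r}{r!}\,q^{e(r+1-m)}\min\bigl(3^{q^e},\,q^{2eK}\bigr).
\]
For $e\ge3$, this is at most $4^rq^{-3em/4}/r!$, because $r\le K$. For $e\le2$, it is $O\bigl(q^{-em}(4q^2)^r/r!\bigr)$. Therefore
\begin{equation}\label{eSigma}
\sum_r\Sigma(r,1)=O(q^{-m}),\qquad \sum_r\sum_{e\ge2}\Sigma(r,e)=O(q^{-2m}).
\end{equation}
If $|T|=K$ and $e\le1$, then $r\ge K-q$, and the factorial makes the contribution negligible. Thus
\begin{equation}\label{eTail}
\sum_{|T|=K}2^Kp^{r+e}=O(q^{-2m}).
\end{equation}

\emph{Step} 2: \emph{inclusion and exclusion.} Let $\Phi(X,Y)$ be any function with $|\Phi|\le1$, and let $\Omega$ be the set of marked lines. For $T\subset\Omega$, write $\Phi(T)$ for the value of $\Phi$ at the numbers of marks of the two types in $T$, and put
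\[
\theta(T)=\sum_{T'\subset T}(-1)^{|T\setminus T'|}\Phi(T').
\]
Put $\theta(T)=0$ if $T\not\subset\Omega$. Then $\theta(T)$ depends only on the marks on $T$, we have $|\theta(T)|\le2^{|T|}$, and $\Phi(\Omega)=\sum_T\theta(T)$.

Order the lines, and group the sets $T\subset\Omega$ with $|T|\ge K$ according to the set $T_0$ of their first $K$ elements. The sum of $\theta(T)$ over one group is $\sum_{T'\subset T_0}(-1)^{|T_0\setminus T'|}\Phi(T'\cup\Omega')$, where $\Omega'$ consists of the marked lines that come after $T_0$. Its absolute value is at most $2^K$. By (\ref{eTail}), in both models
\[
\EE\,\Phi(X,Y)=\sum_{|T|<K}\EE\,\theta(T)+O(q^{-2m}).
\]
Free sets contribute equally in the two models, and every set with $e=0$ is free. By (\ref{eSigma}), the two expectations differ by $O(q^{-m})$. This proves the first claim.

\emph{Step} 3: \emph{the second term.} Let $\Phi$ be the indicator of $(0,0)$, so that $\theta(T)=(-1)^{|T|}$ for $T\subset\Omega$. In the independent model, $\EE\,\Phi$ equals
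\begin{equation}\label{eInd}
(1-p)^N=\exp(-\lambda)\Bigl(1-\frac{\lambda(q-2)}2\,q^{-m}+O(q^{-2m})\Bigr).
\end{equation}
Up to $O(q^{-2m})$, the difference between the models comes from the non-free sets with $e=1$. In the independent model, such a set is marked with probability at most $p\cdot p^{r+1}$, so these sets contribute only $O(q^{-2m})$ there.

By Step 1, these are exactly the sets made of $j\ge4$ lines in a plane $U$ and $i\ge0$ lines independent modulo $U$. The set determines $U$. The $j$ lines are subalgebras if and only if $x^2\in U$ for all $x\in U$ and the binary cubic form $\det(x,x^2)$ on $U$ is zero. Indeed, the tensor squares of three lines of $U$ span those of all its lines, and a nonzero cubic form vanishes on at most three lines. The first condition has probability $q^{-3(m-2)}$. Given it, the cubic form is uniform, so it is zero with probability $q^{-4}$. The other $i$ lines behave independently. Hence, for random algebras, our sets contribute
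\[
\gb m2q^{2-3m}\sum_{j\ge4}(-1)^j\binom{q+1}j\sum_{i<K-j}\frac{(-\lambda)^i}{i!}\prod_{s=2}^{i+1}(1-q^{s-m}).
\]
The product is $1+O(q^{i-m})$, so the inner sum is $\exp(-\lambda)+O(q^{-m})$. Also $\sum_{j\ge4}(-1)^j\binom{q+1}j=\binom q3$. The contribution therefore equals
\[
\exp(-\lambda)\,\frac{q^2(q-2)}{6(q^2-1)}\,q^{-m}+O(q^{-2m}).
\]
Adding it to (\ref{eInd}) completes the proof.
\end{proof}

For $q>2$, the second formula shows that the error $O(q^{-m})$ in the Poisson law cannot be improved. The next statement solves \cite[Problem 10]{BO}.

\begin{Cor}\label{cMin}
If $\omega(m)$ is the number of isomorphism classes of minimal $m$-dimensional algebras, then
\[
\lim_{m\to\infty}\frac{\omega(m)}{q^{m^3-m^2}}=\exp\Bigl(-\frac q{q-1}\Bigr)\prod_{i=1}^\infty(1-q^{-i})^{-1}.
\]
Also, $\exp(-q/(q-1))$ is the limiting share of the algebras $A$ on which every operation $A\times\dots\times A\to A$ sending $(0,\dots,0)$ to $0$ is given by a nonassociative polynomial.
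\end{Cor}

\begin{proof}
The first claim follows from Theorems \ref{tAut} and \ref{tPois}. The property in the second claim says that, for all $n$, the free algebra of rank $n$ in $\var A$ has dimension $m(|A|^n-1)$. By \cite[Theorem 17]{BO}, an algebra with nonzero product has this property if and only if it is minimal and has no nontrivial automorphisms.
\end{proof}

\section{The number of generators}

\subsection{The typical obstruction to generation.}
Let $\gamma(A)$ be the least number of generators of $A$. For a subspace $W\subset V$, let $\cE(W)$ be the set of algebras in which every subspace containing $W$ is a subalgebra. It is a linear subspace of $\cC$. Let $\cE_k$ be the union of the spaces $\cE(W)$ with $\codim W=k$. Clearly $\gamma(A)\ge k$ for $A\in\cE_k$. Put
\[
M_k=\ve\,\gb mk\,q^{-km^2+2m},\qquad\text{where }\ve=2\text{ if }q=k=2,\text{ and }\ve=1\text{ otherwise.}
\]

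\begin{Thm}\label{tGen}
The following estimates hold uniformly in $k$.
\begin{enumerate}
\item[$\mathrm{(i)}$] For $2\le k\le m-2$, we have $\pi(\gamma\ge k)=(1+O(q^{-m}))M_k$.
\item[$\mathrm{(ii)}$] For $2\le k\le m$, we have $\PP(\gamma\ge k)=(1+O(q^{-m^2/2}))M_k$.
\item[$\mathrm{(iii)}$] For $2\le k\le m$, all but a fraction $O(q^{-m^2/2})$ of the isomorphism classes with $\gamma\ge k$ lie in $\cE_k$.
\end{enumerate}
\end{Thm}

The range in (i) is exact; the values $k=m-1,m$ are treated in Proposition \ref{pLast}. We first count the algebras in $\cE_k$. Algebras in which all subspaces are subalgebras were studied by Volkov \cite{Vol}, and their unital analogues by Markova, Mart\'inez and Rodrigues \cite{MMR}. The next lemma is a variation on their work.

\begin{Lemma}\label{lEW}
Let $\codim W=k\ge2$. Then $\cE(W)$ contains all products of the form
\begin{equation}\label{eForm}
xy=\alpha(x)y+\beta(y)x+\mu(x,y),\qquad\alpha,\beta\in V^*,\quad\mu\in\Hom(V\ot V,W).
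\end{equation}
Such a product determines $\alpha,\beta,\mu$, and these products form a subspace of index $\ve$ in $\cE(W)$. In particular, $\PP(\cE(W))=\ve q^{-km^2+2m}$.
\end{Lemma}

\begin{proof}
The first claim is clear. Suppose that $\alpha(x)y+\beta(y)x\in W$ for all $x,y$. Taking $y\notin W+\la x\ra$, we get $\alpha=0$, and similarly $\beta=0$. This proves uniqueness.

Let $A\in\cE(W)$. Left and right multiplication by $w\in W$ preserve every line of $V/W$. So they act on $V/W$ by scalars $\alpha(w)$ and $\beta(w)$. Extend $\alpha,\beta$ linearly to $V$, and subtract $\alpha(x)y+\beta(y)x$ from the product. Then $W$ becomes an ideal. Passing to the factor-algebra, we may assume that $W=0$ and that $e_1,\dots,e_k$ is a basis.

The same remark on scalars, applied to each $\la e_i\ra$, gives $e_ie_j=a_ie_j+b_je_i$ for $i\ne j$. After one more subtraction, $e_ie_j=0$ for $i\ne j$, and $e_i^2=d_ie_i$. If $k\ge3$, then $d_ie_i=(e_i+e_j)(e_i+e_l)\in\la e_i+e_j,e_i+e_l\ra$ for distinct $i,j,l$, so $d_i=0$. If $k=2$, the lines $\la e_1+te_2\ra$ are subalgebras exactly when $d_1=td_2$ for all $t\ne0$. For $q>2$ this forces $d_1=d_2=0$. For $q=2$ there is one more solution, $d_1=d_2=1$. It is not of the form (\ref{eForm}), since $e_1e_2=e_2e_1=0$ would force $\alpha=\beta=0$.
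\end{proof}

\begin{Lemma}\label{lEk}
For $2\le k\le m$, we have $\PP(\cE_k)=(1+O(q^{-m^2/2}))M_k$. For $2\le k\le m-2$, we have $\EE[\,|\Aut A|;\cE_k]=(1+O(q^{-m}))M_k$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lEW}, $\sum_W\PP(\cE(W))=M_k$. Fix $W$. The event $\cE(W)$ depends only on the forms $T_f$ with $f\in W^\perp$. There are at most $q^{2im}$ subspaces $W'$ of codimension $k$ with $\dim W/(W\cap W')=i$. For each of them, $\cE(W')$ requires the kernels of $i$ functionals independent modulo $W^\perp$ to be subalgebras. Hence
\[
\sum_{W'\ne W}\PP\bigl(\cE(W')\mid\cE(W)\bigr)\le\sum_{i\ge1}q^{2im-i(m-1)^2}=O(q^{-m^2/2}).
\]
This proves the first claim and the lower bound in the second.

For the upper bound, it suffices to show that, when $w=\dim W\ge2$,
\begin{equation}\label{eCond}
\sum_{g\ne1}\PP\bigl(g\in\Aut A\mid\cE(W)\bigr)=O(q^{-m}).
\end{equation}
Let $\nu=\nu(g)$, and let $\nu_2\le m^2$ be the same parameter for the action of $g$ on $V^*\ot V^*$. Let $W_0$ be the largest $g$-invariant subspace of $W$, of dimension $w_0$. A product in $\Hom(V\ot V,W)$ fixed by $g$ takes its values in $W_0$. By Lemma \ref{lOp}(i), the fixed products have codimension at least $m^2(w-w_0)+w_0\nu_2\ge2\nu_2$ in $\Hom(V\ot V,W)$. Their codimension in the larger space $\cE(W)$ is no smaller. So the term of (\ref{eCond}) is at most $q^{-2\nu_2}$.

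We always have $\nu_2\ge m\nu$. Suppose that $1\le\nu\le m/8$ and $\nu=\rank(g-\zeta)$, and apply Lemma \ref{lOp}(iii) to $g-\zeta$. On $V^*\ot V^*$, the operator $g-\xi$ has rank at least $(\dim Q)^2$ if $\xi\ne\zeta^{-2}$, and at least $2\nu\dim Q$ if $\xi=\zeta^{-2}$. Thus $\nu_2\ge3m\nu/2$ in this range. A scalar $g\ne1$ fixes only the zero product. By Lemma \ref{lOp}(ii), the sum (\ref{eCond}) is at most a constant times
\[
q^{-2m^2}+\sum_{1\le\nu\le m/8}q^{-m\nu}+\sum_{m/8<\nu\le m/2}q^{-\nu^2}+q^{m^2}q^{-m(m+1)}=O(q^{-m}).\qedhere
\]
\end{proof}

\subsection{Small subalgebras do not cover a large coset.}
Call an element \emph{small} if it generates a subalgebra of dimension at most $m/4$.

\begin{Lemma}\label{lCoset}
With probability at least $1-q^{-m^3/5000}$, every affine subspace of $V$ of dimension at least $m/2$ contains an element that is not small.
\end{Lemma}

\begin{proof}
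Fix such an affine subspace $C$. We reveal the product by \emph{querying} its values on linearly independent tensors, one at a time. The queries are grouped into rounds. Let $R\subset V\ot V$ be the span of the tensors queried in the completed rounds. A new round starts as long as $\dim R<m^2/1000$.

\emph{Step} 1: \emph{the starting vector.} Put $D_x=x\ot V+V\ot x$. We claim that some $x\in C$ satisfies
\begin{equation}\label{eStart}
x\ot x\notin R,\qquad\dim(R\cap D_x)\le m/10.
\end{equation}
If $x_1,\dots,x_s$ are independent, then $D_{x_i}\cap\sum_{j<i}D_{x_j}$ has dimension $2(i-1)$. So $s=\lfloor m/40\rfloor$ independent vectors violating the second condition would give $\dim R\ge sm/20\ge m^2/1000$. The violating vectors therefore span a space of dimension less than $m/40$. Choose a functional $f$ that vanishes on this space and is not constant on $C$. The second condition holds throughout the affine subspace $C'=\{x\in C\mid f(x)=1\}$, of dimension $n\ge m/2-1$.

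Taking second differences, we see that the span of the tensors $x\ot x$, $x\in C'$, contains $u\ot v+v\ot u$ for all $u,v$ parallel to $C'$. Its dimension is thus at least $\binom n2>\dim R$, and the claim follows.

\emph{Step} 2: \emph{one round.} Choose $x$ as in (\ref{eStart}). There is a subspace $U\ni x$ with $R\cap D_x\subset U\ot U$ and $\dim U\le m/5+1\le m/4$. Start with an empty list of vectors and a queue consisting of $x\ot x$.

Remove a tensor from the queue and query its value $z$. If $z$ lies in the span of $U$ and the list, call the query a \emph{hit}. Otherwise, add $z$ to the list, and add $x\ot z$ and $z\ot x$ to the queue. Repeat this until the queue is empty, which completes the round. If the length of the list ever exceeds $m/4$, abort the whole process. In that case $x$ is not small.

The queries of the round are independent modulo $R$. Indeed, suppose that $c\,x\ot x+x\ot y+y'\ot x\in R$, where $y,y'$ are combinations of listed vectors. This tensor lies in $U\ot U$, whence $y,y'\in U$. The list is independent modulo $U$, so both combinations are trivial. Then $c=0$ by (\ref{eStart}).

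\emph{Step} 3: \emph{counting hits.} Given the past, each answer is uniform in $V$, so each query is a hit with probability at most $q^{-m/2}$. A completed round with a list of length $\ell$ has $2\ell+1$ queries, of which $\ell+1$ are hits. If all elements of $C$ are small, the process is never aborted. There are then at least $m^2/2000$ hits among at most $m^2$ queries. This has probability at most $2^{m^2}q^{-m^3/4000}$. It remains to sum over the at most $q^{m^2+m}$ choices of $C$.
\end{proof}

\subsection{Subalgebras of codimension one.}
The next lemma holds for every algebra on $V$. It says that a large family of subalgebras of codimension $1$ is almost a linear family. The proof counts additive quadruples, a device familiar from additive combinatorics. For $\alpha,\beta\in V^*$, consider the subspace
\[
S_{\alpha,\beta}=\{f\in V^*\mid T_f=\alpha\ot f+f\ot\beta\}.
\]
The kernel of each of its elements is a subalgebra. So $\dim S_{\alpha,\beta}\ge k$ implies $A\in\cE_k$.

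\begin{Lemma}\label{lHyp}
Let $H$ be the set of nonzero $f\in V^*$ whose kernels are subalgebras of $A$, and let $s=\dim\la H\ra$. There exist $\alpha,\beta\in V^*$ such that $|H\setminus S_{\alpha,\beta}|=O(q^{s/2})$.
\end{Lemma}

\begin{proof}
We may assume that $|H|>20q^{3+s/2}$. For $f\in H$, the form $T_f$ vanishes on $\Ker f\times\Ker f$. So we can write $T_f=\alpha_f\ot f+f\ot\beta_f$.

Call a pair $(f,g)\in H^2$ \emph{good} if $f,g$ are independent and $f+g=f'+g'$ for more than $q^3$ pairs $(f',g')\in H^2$. At most $q^{s+3}+q|H|\le2q^{s+3}$ pairs are not good. For a good pair, choose a representation with $f'\notin\la f,g\ra$. In the equality $T_f+T_g=T_{f'}+T_{g'}$, reduce the first tensor factor modulo $\la f,g,f'\ra$. This gives
\[
(\bar\alpha_f-\bar\alpha_{g'})\ot f+(\bar\alpha_g-\bar\alpha_{g'})\ot g-(\bar\alpha_{f'}-\bar\alpha_{g'})\ot f'=0.
\]
Hence $\alpha_f-\alpha_g\in\la f,g,f'\ra$. There is another representation whose first summand lies outside $\la f,g,f'\ra$. Using it as well, we get $\alpha_f-\alpha_g\in\la f,g\ra$. Thus, for a good pair, the affine lines $\alpha_f+\la f\ra$ and $\alpha_g+\la g\ra$ meet.

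Choose $f_1,f_2,f_3\in H$ independently at random. With probability greater than $0.9$, they are linearly independent and pairwise good. Call $g\in H$ \emph{irregular} if some pair $(f_i,g)$ is not good. The expected number of irregular elements is at most $6q^{s+3}/|H|\le0.3\,q^{s/2}$. So we can fix an independent, pairwise good triple with at most $q^{s/2}$ irregular elements.

The three lines $\alpha_{f_i}+\la f_i\ra$ meet pairwise and are not coplanar, so they have a common point $\alpha$. Any line meeting all three passes through $\alpha$, because three points $\alpha+t_if_i$ with $t_i\ne0$ are not collinear. Hence $\alpha_g\in\alpha+\la g\ra$ for every regular $g$. By symmetry, there is $\beta$ with $\beta_g\in\beta+\la g\ra$ for every regular $g$. For these $g$ we obtain scalars $t_g$ such that
\begin{equation}\label{eTg}
T_g-\alpha\ot g-g\ot\beta=t_g\,g\ot g.
\end{equation}

Let $H_1$ be the set of regular $g$ with $t_g\ne0$. Suppose that $f+g=f'+g'$ in $H_1$, with $f,g,f'$ independent. The left-hand side of (\ref{eTg}) is linear in $g$, so
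\[
t_f\,f\ot f+t_g\,g\ot g-t_{f'}\,f'\ot f'=t_{g'}\,(f+g-f')\ot(f+g-f').
\]
The coefficient of $f\ot g$ gives $t_{g'}=0$, a contradiction. So a sum of two independent elements of $H_1$ has at most $q^2$ representations in $H_1$. It follows that $|H_1|(|H_1|-q)\le q^{s+2}$, and $|H_1|=O(q^{s/2})$. All other regular elements lie in $S_{\alpha,\beta}$.
\end{proof}

\subsection{Other obstructions are negligible.}
We now combine the last two lemmas.

\begin{Prop}\label{pOther}
There is a constant $k_0=k_0(q)$ such that
\[
\PP(\gamma(A)\ge k,\ A\notin\cE_k)\le
\begin{cases}
q^{-(k+1)m^2+O(m)}&\text{if }2\le k<k_0,\\
O(q^{-(k+2)m^2})&\text{if }k_0\le k\le m.
\end{cases}
\]
\end{Prop}

\begin{proof}
\emph{Step} 1: \emph{reduction to codimension $O(k)$.} We show that, outside an event of probability $O(q^{-(k+2)m^2})$, every $A$ with $\gamma(A)\ge k$ has a subalgebra $W$ of codimension at most $10^4k$ such that
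\begin{equation}\label{eStar}
W\text{ and any }k-1\text{ elements generate a proper subalgebra.}
\end{equation}
If $k>m/10^4$, take $W=0$. Let $k\le m/10^4$. Exclude the exceptional event of Lemma \ref{lCoset}, whose probability is at most $q^{-2km^2}$. Also exclude the existence of a subalgebra of dimension greater than $m/4$ and codimension greater than $40k$. By (\ref{eSub}), this has probability at most $\sum_{j>40k}4q^{-jm^2/20}=O(q^{-2km^2})$. Both exclusions are allowed, since $2k\ge k+2$.

Now any two subalgebras of dimension greater than $m/4$ meet in dimension at least $m-80k>m/4$. So there is a least such subalgebra $W$, and $\codim W\le40k$. Given $x_1,\dots,x_{k-1}$, choose an element $x_1'\in x_1+W$ that is not small. The subalgebra generated by $x_1'$ contains $W$, and hence $x_1$. So the proper subalgebra generated by $x_1',x_2,\dots,x_{k-1}$ contains $W$ and all the $x_i$. This proves (\ref{eStar}).

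\emph{Step} 2: \emph{large $k$.} Put $\rho=2\cdot10^4$. For $0\ne f\in V^*$, let $r(f)$ be the rank of the restriction of $T_f$ to $\Ker f$. Let $S$ be the span of all $f$ with $r(f)<\rho$. For a fixed $f$, we have $\PP(r(f)<\rho)\le q^{2\rho m-(m-1)^2}$, and these events are independent for linearly independent functionals. So, for $k\ge20$,
\[
\PP(\dim S\ge6k/5)\le\bigl(q^{m+2\rho m-(m-1)^2}\bigr)^{\lceil6k/5\rceil}\le q^{-1.1km^2}\le q^{-(k+2)m^2}.
\]
It remains to prove the following for $k\ge k_0$: if $\dim S<6k/5$ and $A$ has a subalgebra $W$ as in Step 1, then $A\in\cE_k$.

Fix such an algebra, and choose $x_1,\dots,x_{k-1}\in V$ independently and uniformly. In the rest of this step, probabilities refer to this choice. Let $B_f$ be the event that $f(x_i)=f(x_ix_j)=0$ for all $i,j$. By (\ref{eStar}), the events $B_f$ with $0\ne f\in W^\perp$ cover the whole probability space. Put $h=\lfloor(k-1)/2\rfloor\ge k/2-1$. We claim that
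\begin{equation}\label{eBf}
\Pr(B_f)\le q^{1-k}\,q^{r^2-rh}\qquad\text{whenever }r(f)\ge r.
\end{equation}
The first factor is the probability that all $x_i$ lie in $\Ker f$. Condition on this. The functionals $T_f(x_i,\cdot)$ on $\Ker f$, $i\le h$, are then uniform in a space of dimension $r(f)$. Fix a linear map of this space onto $\F^r$. The images span a given $t$-dimensional subspace with probability at most $q^{-(r-t)h}$. In that case, the functionals vanish on $x_{h+1},\dots,x_{2h}$ with probability at most $q^{-th}$. Summing over the at most $q^{r^2}$ subspaces of $\F^r$ proves (\ref{eBf}).

Take $\alpha,\beta$ from Lemma \ref{lHyp}, noting that $H=\{f\mid r(f)=0\}\subset S$. We apply (\ref{eBf}) to three groups of nonzero functionals in $W^\perp$.
\begin{itemize}
\item At most $q^{\rho k/2}$ have $r(f)\ge\rho$. Their events have total probability at most $q^{1-k+\rho^2+\rho}$.
\item At most $q^{6k/5}$ have $1\le r(f)<\rho$. Their events have total probability at most $q^{3-3k/10}$.
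\item Only $O(q^{3k/5})$ have $r(f)=0$ and lie outside $S_{\alpha,\beta}$. Their events have total probability $O(q^{-2k/5})$.
\end{itemize}
Choose $k_0\ge20$ so that these three bounds add up to less than $1/4$ for all $k\ge k_0$. Then, with probability greater than $3/4$, some nonzero $f\in S_{\alpha,\beta}$ vanishes on all $x_i$. But if $\dim S_{\alpha,\beta}\le k-1$, the $x_i$ span the dual of $S_{\alpha,\beta}$ with probability at least $\prod_{i\ge1}(1-q^{-i})>1/4$. Hence $\dim S_{\alpha,\beta}\ge k$, and $A\in\cE_k$.

\emph{Step} 3: \emph{bounded $k$.} Let $k<k_0$. Condition (\ref{eStar}) forces $\codim W\ge k$. By (\ref{eSub}), a subalgebra of codimension between $k+1$ and $10^4k_0$ exists with probability at most $q^{-(k+1)m^2+O(m)}$. Outside this event, $\codim W=k$. Then (\ref{eStar}) says that all hyperplanes containing $W$ are subalgebras. So are their intersections, and $A\in\cE(W)$.
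\end{proof}

\begin{proof}[Proof of Theorem \ref{tGen}]
Since $M_k\ge q^{-km^2}$, part (ii) follows from Lemma \ref{lEk} and Proposition \ref{pOther}. By (\ref{eMass}), Theorem \ref{tAut} and Lemma \ref{lEk}, parts (i) and (iii) follow from the estimate
\[
\EE\bigl[\,|\Aut A|;\ \gamma(A)\ge k,\ A\notin\cE_k\bigr]\le q^{-(k+1)m^2+O(m)}.
\]
To prove it, note that $|\Aut A|\le q^{m\gamma(A)}\le q^{m^2}$. For $k\ge k_0$, the estimate is now immediate from Proposition \ref{pOther}. Let $k<k_0$. The algebras with $\gamma(A)\le k_0$ have $q^{O(m)}$ automorphisms, so the same proposition covers them. By (ii), the others contribute at most $2q^{m^2}M_{k_0+1}\le q^{-k_0m^2+O(m)}$, and $k_0\ge k+1$.
\end{proof}

\subsection{The two largest values of $k$.}
For $k\ge m-1$, automorphisms affect the leading term. Call a matrix $g\in\GL_n(\F)$ \emph{reduced} if $t-1$ is not one of its elementary divisors. Let $Z(g)$ be its centralizer in $\GL_n(\F)$, and $s(g)$ the dimension of the space of $g$-invariant bilinear forms. Put
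\[
C_q=1+\sum_g\frac{q^{\,s(g)-3\rank(g-1)}}{|Z(g)|},
\]
where $g$ runs over the conjugacy classes of reduced matrices of all sizes $n\ge1$.

\begin{Prop}\label{pLast}
We have $1<C_q<\infty$ and $\pi(\gamma\ge m-1)=(C_q+o(1))M_{m-1}$. For $m\ge3$, exactly $q+3$ isomorphism classes have $\gamma=m$.
\end{Prop}

\begin{proof}
The equality $\gamma(A)=m$ means that all hyperplanes are subalgebras, that is, $A\in\cE(0)$. By Lemma \ref{lEW}, the classes correspond to the $G$-orbits of pairs $(\alpha,\beta)$. There are $1$, $q+1$ and $1$ orbits of ranks $0$, $1$ and $2$.

For $k=m-1$, Theorem \ref{tGen}(iii) allows us to count only the classes in $\cE_{m-1}$. Fix a line $W=\la w\ra$ with stabilizer $G_W$, and write $\mu(x,y)=b(x,y)w$ in (\ref{eForm}). If an algebra also lies in $\cE(W')$ for another line $W'$, then the uniqueness in Lemma \ref{lEW}, applied to $W+W'$, gives $b=0$. So, up to an error $O(q^{2m})$, we are counting the orbits of $G_W$ on $\cE(W)$. By Burnside's lemma, their number is
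\[
\frac{q^{m^3}}{|G|}\,M_{m-1}\,\Sigma_m,\qquad\text{where }\ \Sigma_m=\sum_{g\in G_W}\PP\bigl(g\in\Aut A\mid\cE(W)\bigr).
\]
The factor in front of $\Sigma_m$ has order $q^{3m}$. It remains to prove that $\Sigma_m\to C_q<\infty$.

Let $gw=\zeta w$ and $r=\rank(g-1)$. Then $g$ is an automorphism exactly when it fixes $\alpha$ and $\beta$, and $b(gx,gy)=\zeta b(x,y)$. This has probability $q^{-2r+s(g,\zeta)-m^2}$, where $s(g,\zeta)$ is the dimension of the space of such forms $b$. Let $n_{\xi,i}$ be the number of Jordan blocks of $g$ with eigenvalue $\xi$ and size at least $i$, over the algebraic closure. Let $c(g)$ be the dimension of the centralizer algebra of $g$. The usual formula for the dimension of a space of intertwining operators and the Cauchy--Schwarz inequality give
\begin{equation}\label{eCS}
s(g,\zeta)=\sum_{\xi,i}n_{\xi,i}\,n_{\zeta/\xi,i}\le\sum_{\xi,i}n_{\xi,i}^2=c(g).
\end{equation}
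Write $|Z(g)|=u(g)q^{c(g)}$. Here $u(g)$ is a product over the distinct elementary divisors $\phi^i$ of $g$, where a divisor of multiplicity $a$ contributes $\prod_{j=1}^a(1-q^{-j\deg\phi})>1/4$.

Every conjugacy class of $G$ contains a matrix $g=g_0\oplus1$ with $g_0$ reduced (possibly empty) and unique up to conjugacy. By (\ref{eCS}), this class contributes at most $q^{-2r}/u(g)\le4q^{-2r}/u(g_0)$ to $\Sigma_m$. At most $q^j+1$ elementary divisors contribute exactly $j$ to $r$. Hence
\[
\sum_{g_0}\frac{q^{-2r}}{u(g_0)}\le\prod_{j\ge1}\Bigl(1+\frac4{q^{2j}-1}\Bigr)^{q^j+1}<\infty,
\]
and we may pass to the limit class by class.

Fix $g_0$, of size $n$, and let $m\to\infty$. The class has at most $q^{2mn}$ elements. Those with $\zeta\ne1$ have $s(g,\zeta)\le2mn$, so their contribution tends to $0$. The share of elements of the class that fix $w$ tends to $q^{-r}$. By (\ref{eCS}), $s(g,1)-c(g)=s(g_0)-c(g_0)$. Finally, $|G|q^{-m^2}/u(g)\to1/u(g_0)$. So the contribution of the class tends to
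\[
\frac{q^{-3r+s(g_0)-c(g_0)}}{u(g_0)}=\frac{q^{\,s(g_0)-3r}}{|Z(g_0)|}.
\]
These limits are positive, the identity contributes $1$, and their sum is $C_q$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BO} Yu. Bahturin, A. Olshanskii, \emph{Locally finite varieties of nonassociative algebras}, arXiv:2603.09655.
\bibitem{Dav} R. O. Davies, \emph{On $n$-valued Sheffer functions}, Z. Math. Logik Grundlag. Math. 25 (1979), 293--298.
\bibitem{Fr} R. Freese, \emph{On the two kinds of probability in algebra}, Algebra Universalis 27 (1990), 70--79.
\bibitem{FB} G. Fusco, E. Bach, \emph{Phase transition of multivariate polynomial systems}, Math. Structures Comput. Sci. 19 (2009), 9--23.
\bibitem{Jain} R. Jain, \emph{The number of solutions of a random system of polynomials over a finite field}, arXiv:2409.06866.
\bibitem{LC} L. Le Cam, \emph{An approximation theorem for the Poisson binomial distribution}, Pacific J. Math. 10 (1960), 1181--1197.
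\bibitem{LS} M. W. Liebeck, A. Shalev, \emph{Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. 12 (1999), 497--520.
\bibitem{Mal} A. I. Malcev, \emph{Algebraic Systems}, Springer, 1973.
\bibitem{MMR} O. V. Markova, C. Mart\'inez, R. L. Rodrigues, \emph{Algebras of length one}, arXiv:2108.04109.
\bibitem{Mur} V. L. Murskii, \emph{The existence of a finite basis and some other properties of ``almost all'' finite algebras} (Russian), Problemy Kibernet. 30 (1975), 43--56.
\bibitem{Ver} N. D. Verhulst, \emph{Counting finite-dimensional algebras over finite fields}, arXiv:1909.03717.
\bibitem{Vol} Yu. Volkov, \emph{$n$-ary algebras of the first level}, arXiv:1910.10200.
\end{thebibliography}

\end{document}
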